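\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Quasiconformal Geometry at infinity of foliations]
{On Quasiconformal Geometry at infinity of holomorphic foliations}
\author{Claude}
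\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Chow-type theorem for holomorphic foliations. If an entire singular holomorphic foliation of $\mathbb{C}^n$ is conjugate near infinity, by a quasiconformal homeomorphism, to a foliation given by polynomials, then it is itself given by polynomials. Its degree is bounded in terms of $n$, the dilatation and the degree of the other foliation. In particular, algebraicity of entire foliations is a bi-Lipschitz invariant at infinity. We also prove a Bernstein-type theorem: an entire foliation which is quasiconformally conjugate near infinity to a foliation by parallel affine subspaces consists of parallel affine subspaces. Both theorems hold in every dimension and codimension, for arbitrary singularities and arbitrary leaves.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the large-scale shape of holomorphic foliations of $\C^n$, possibly singular. We compare such foliations by means of the following notion.

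\begin{definition}
Let $\G$ and $\F$ be holomorphic foliations of the same dimension on domains $U,V\subset\C^n$. A {\bf conjugacy} from $\G$ to $\F$ is a homeomorphism $\psi\colon U\to V$ which maps the singular set onto the singular set and each leaf onto a leaf. Two foliations of $\C^n$ are {\bf quasiconformally equivalent at infinity} if their restrictions to some domains with compact complements admit a quasiconformal conjugacy $\psi$ with $\psi(y)\to\infty$ as $y\to\infty$.
\end{definition}

Quasiconformality is understood in the real sense, in $\C^n=\R^{2n}$.

\begin{definition}
A homeomorphism $\psi$ between domains of $\C^n$ is {\bf $K$-quasiconformal} if both $f=\psi$ and $f=\psi^{-1}$ belong to $W^{1,2n}_{\rm loc}$ and satisfy $\|df\|^{2n}\le K|\det df|$ almost everywhere, where $\|\cdot\|$ is the operator norm.
\end{definition}

Every bi-Lipschitz homeomorphism between domains is quasiconformal. A foliation defined on all of $\C^n$ is called {\bf entire}. It is {\bf algebraic} if its tangent planes depend rationally on the point or, equivalently, if it extends to $\PP^n$. Thus a foliation by curves is algebraic when it is generated by a polynomial vector field. Its leaves need not be algebraic, nor even closed.

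For analytic sets, algebraicity can be recognized at infinity. The theorem of Stoll and Bishop \cite{Stoll,Bishop}, which extends Chow's Theorem, characterizes algebraic sets by their volume growth. Sampaio \cite{Sampaio} deduced that algebraicity of a pure-dimensional entire analytic set is preserved by bi-Lipschitz homeomorphisms at infinity. For foliations, the metric results that we know are local. Rosas proved that the algebraic multiplicity of a vector field is a $C^1$ invariant \cite{RosasC1} and, in $\C^2$, a bi-Lipschitz invariant \cite{RosasLip}. Rescaling limits of bi-Lipschitz conjugacies between germs are used in \cite{CRS}. The global topological rigidity theorems (see \cite[\S 28]{IY}) compare two foliations which are both assumed to be algebraic. This leaves the following problem.

\begin{question}\label{q:chow}
Suppose that an entire foliation is bi-Lipschitz, or only quasiconformally, equivalent at infinity to an algebraic foliation. Must it be algebraic?
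\end{question}

We have not seen Question \ref{q:chow} in print. As far as we know, the answer was unknown even for bi-Lipschitz conjugacies in $\C^2$. Some metric control of the conjugacy is needed.

\begin{example}\label{ex:exp}
The automorphism $(z_1,z_2)\mapsto(z_1,z_2+e^{z_1})$ conjugates the foliation of $\C^2$ by horizontal lines to the foliation generated by $\partial_{z_1}+e^{z_1}\partial_{z_2}$, which is not algebraic.
\end{example}

On the other hand, the equivalence relation is far from reducing to holomorphic equivalence.

\begin{example}
Let $f_s=z_1z_2(z_1-z_2)(z_1-sz_2)$ with $s>1$. The vector field $-\partial_sf_s\,\overline{\nabla f_s}/|\nabla f_s|^2$ is homogeneous of degree one and smooth outside the origin, hence Lipschitz. Its flow gives bi-Lipschitz conjugacies between all the foliations $df_s=0$. Two of them are in general not holomorphically conjugate, because of the cross-ratio of the four lines.
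\end{example}

Our main result answers Question \ref{q:chow} in full.

\begin{customthm}{\ref*{thm:chow}}
Let $\F$ be an entire foliation of $\C^n$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\F$ is algebraic;
\item[(2)] $\F$ is bi-Lipschitz equivalent at infinity to an algebraic foliation;
\item[(3)] $\F$ is quasiconformally equivalent at infinity to an algebraic foliation.
\end{enumerate}
If in (3) the conjugacy is $K$-quasiconformal and the algebraic foliation has degree at most $d$, then $\deg\F\le C(n,K,d)$.
\end{customthm}

For the simplest algebraic model one expects rigidity. A pure-dimensional entire analytic set which is bi-Lipschitz homeomorphic at infinity to a Euclidean space is an affine subspace. This Bernstein-type theorem is due to Fernandes and Sampaio \cite{FS} for algebraic sets and to Sampaio \cite{Sampaio} in general. Let us call a foliation {\bf constant} if its leaves are parallel affine subspaces.

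\begin{customthm}{\ref*{thm:bernstein}}
An entire foliation of $\C^n$ which is quasiconformally equivalent at infinity to a constant foliation is constant.
\end{customthm}

Theorem \ref{thm:chow} cannot be obtained by transporting a volume bound. The analytic set whose algebraicity is at stake is the graph of the field of tangent planes, and a homeomorphism does not act on tangent planes in a controlled way. Moreover, quasiconformal mappings may raise Hausdorff dimension \cite{GV}. We transport a topological object instead. We attach to a foliation a regularity radius, and we show that quasiconformal conjugacies respect it. On the algebraic side we then build a unit section of the determinant of the tangent bundle of $\F$ which is uniformly continuous at the scale of this radius. Uniform continuity survives the conjugacy, and Stokes' formula turns it into a bound for the total curvature of $\F$.

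The section is built by extending a mapping to a half-space by averages and estimating the region where the extension is far from the target. This device is due to Bourgain, Brezis and Mironescu \cite{BBM} and to Bourgain, Brezis and Nguyen \cite{BBN}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and foliations have dimension $k$ with $0<k<n$. Balls are open, $B_r=B(0,r)$, and $\beta$ is the Euclidean K\"ahler form. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $n$ and, when these are present, on the dilatation $K$ and the degree bound $d$. We write $\theta_t$ for a standard mollifier supported in the ball of radius $t$.

\subsection{The Gauss mapping of a foliation}

We regard the Grassmannian of complex $k$-planes in $\C^n$ as a submanifold of $\PP^N$, by the Pl\"ucker embedding. We identify a point of $\PP^N$ with the orthogonal projection of $\C^{N+1}$ onto the corresponding line. Thus $\PP^N$ is a compact submanifold of the Euclidean space $\mathbb H$ of Hermitian matrices, where distances are measured. Let $\lambda$ be the standard connection form of the circle bundle $\mathbb S^{2N+1}\to\PP^N$. We normalize the Fubini--Study form $\omega$ so that its pull-back to the sphere is $d\lambda$.

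A {\bf holomorphic foliation} $\F$ on a domain $U$ is given by a meromorphic mapping $\gamma_\F$ from $U$ to the Grassmannian, its {\bf Gauss mapping}, which is an integrable plane field outside its indeterminacy set $S_\F$. Locally $\gamma_\F=[v]$, where $v$ is holomorphic with values in $\C^{N+1}$ and $\{v=0\}=S_\F$ has codimension at least two. We call $S_\F$ the {\bf singular set} and ${\rm ord}_x\,v$ the {\bf algebraic multiplicity} at $x$. An entire foliation is algebraic when $v$ can be taken to be a polynomial mapping, and then $\deg\F:=\deg v$.

Let $\mu_\F=|d\gamma_\F|^2dx$. Up to positive constant factors, this measure coincides with $\gamma_\F^*\omega\wedge\beta^{n-1}$ and with $\Delta\log|v|$. In particular it is locally finite. By Jensen's formula,
$$
\Theta_\F(x,r):=r^{2-2n}\mu_\F(B(x,r))
$$
is a fixed multiple of the derivative, with respect to $\log r$, of the spherical mean of the plurisubharmonic function $\log|v|$. Hence $\Theta_\F(x,r)$ is non-decreasing in $r$, and its limit as $r\to0$ is that multiple of the algebraic multiplicity. If $\F$ is algebraic, its limit as $r\to\infty$ is the same multiple of $\deg\F$. Consequently, an algebraic foliation $\G$ of degree at most $d$ satisfies
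\begin{equation}\label{eq:alg}
\mu_\G(B(y,r))\le Cr^{2n-2}\quad\mbox{for all $y\in\C^n$ and $r>0$.}
\end{equation}
Conversely, a meromorphic mapping whose characteristic function is $O(\log r)$ is rational (see \cite[Chapter 2]{NW}). This gives the following criterion.

\begin{theorem}\label{thm:rational}
If $\F$ is entire and $\limsup_{r\to\infty}\Theta_\F(0,r)\le A<\infty$, then $\F$ is algebraic and $\deg\F\le CA$.
\end{theorem}

\subsection{The regularity radius}

We need two elementary facts. The first is the point selection used in Brody's lemma \cite{Brody}. The second is \cite[Lemma 1.1]{GG}.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(a)] Let $u\ge0$ be continuous on $\overline{B(x,r)}$, with $u(x)>0$. There is a ball $B(y,\delta)\subset B(x,r)$ on which $u\le2u(y)$, and such that $\delta u(y)\ge ru(x)/2$.
\item[(b)] Let $A\colon[1,2]\to[0,\infty)$ be bounded, and let $p,C_0>0$. If
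$$
A(s)\le\tfrac12A(s')+C_0(s'-s)^{-p}\quad\mbox{whenever } 1\le s<s'\le2,
$$
then $A(1)\le C(p)C_0$.
\end{enumerate}
\end{lemma}

In (a), one takes for $y$ a maximum point of $(r-|y-x|)u(y)$ and $\delta=(r-|y-x|)/2$.

\begin{definition}
The {\bf regularity radius} of a foliation $\F$ on a domain $U$ is
$$
\rho_\F(x)=\sup\{r\ge0;\ B(x,r)\subset U\setminus S_\F\mbox{ and } r|d\gamma_\F|\le1\mbox{ on }B(x,r)\}.
$$
\end{definition}

If $U\ne\C^n$, this function is finite and $1$-Lipschitz, and it vanishes exactly on $S_\F$.

\begin{lemma}\label{lem:weak}
Let $\F$ be a foliation on $U$.
\begin{enumerate}
\item[(a)] If $B(x,r)\subset U$ and $\rho_\F(x)\le r/4$, then $\mu_\F(B(x,r))\ge cr^{2n-2}$.
\item[(b)] If $B_3\subset U$ and $0<s<s+h\le2$, then $1/\rho_\F\in L^{3/2}(B_s)$ and
$$
\int_{B_s}\frac{dx}{\rho_\F(x)}\le\frac Ch+C\mu_\F(B_{s+h})^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
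(a) By monotonicity of $\Theta_\F$, it suffices to find $y\in B(x,r/2)$ and $s\le r/2$ with $\Theta_\F(y,s)\ge c$. If $B(x,r/2)$ contains a singular point, we take it as $y$. Otherwise there is $x'\in B(x,r/3)$ with $|d\gamma_\F(x')|>3/r$. Apply Lemma \ref{lem:elem}(a) to $|d\gamma_\F|$ on $B(x',r/8)$, and put $s=1/(6|d\gamma_\F(y)|)$. Then $s<\delta$. The holomorphic mapping $f(z)=\gamma_\F(y+sz)$ satisfies $|df|\le1/3$ on $B_1$ and $|df(0)|=1/6$. Such mappings form a compact family which contains no constant. Hence $\Theta_\F(y,s)=\int_{B_1}|df|^2\ge c$.

(b) Let $0<r\le h/4$ and $Z_r=\{x\in B_s;\ \rho_\F(x)\le r\}$. Take a maximal family of disjoint balls of radius $4r$ centered in $Z_r$. By (a), it has at most $Cr^{2-2n}\mu_\F(B_{s+h})$ members. The doubled balls cover $Z_r$, so
$$
|Z_r|\le Cr^2\mu_\F(B_{s+h}).
$$
This gives $1/\rho_\F\in L^{3/2}(B_s)$. It also gives $\int_{B_s}\rho_\F^{-1}\le C\Lambda+C\mu_\F(B_{s+h})/\Lambda$ for every $\Lambda\ge4/h$. Take $\Lambda=4/h+\mu_\F(B_{s+h})^{1/2}$.
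\end{proof}

\subsection{Quasiconformal mappings}

Put
$$
D_\psi(y,t)=\max\{|\psi(y')-\psi(y)|;\ |y'-y|\le t\}.
$$
We use the following standard properties (see \cite[Chapters 10 and 11]{Heinonen} and \cite{Vaisala}).

\begin{itemize}
\item[(Q1)] There is $a=a(n,K)\in(0,1]$ such that, if $\psi$ is $K$-quasiconformal on $B(y,4t)$ and $0<\delta\le1$, then
$$
B(\psi(y),cD_\psi(y,t))\subset\psi(B(y,t)),\qquad
c\delta^{1/a}\le\frac{D_\psi(y,\delta t)}{D_\psi(y,t)}\le C\delta^a.
$$
\item[(Q2)] Let $\psi_j$ be $K$-quasiconformal on $B_{R_j}$, with $R_j\to\infty$, $\psi_j(0)=0$ and $D_{\psi_j}(0,1)=1$. Then a subsequence converges locally uniformly to a quasiconformal homeomorphism of $\C^n$, and the inverses converge locally uniformly to its inverse.
\item[(Q3)] Isolated points are removable for quasiconformal mappings.
\end{itemize}

\subsection{Analytic sets}\label{sec:sets}

Let $X\subset\C^n$ be a closed analytic set of pure dimension $k$. Lelong's inequality says that $\mathcal H^{2k}(X\cap B(x,r))\ge cr^{2k}$ for $x\in X$ (see \cite{Chirka}). By the Stoll--Bishop Theorem, $X$ is algebraic if $\mathcal H^{2k}(X\cap B_r)=O(r^{2k})$. If $X$ is algebraic and $t_j\to\infty$, the limits of the sequences $x_j/t_j$ with $x_j\in X$ form a complex algebraic cone $C_\infty(X)$ of dimension $k$, which does not depend on $\{t_j\}$ (see \cite{LP} and \cite[Theorem 3.1]{Sampaio}).

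We also use two classical theorems. By Prill's Theorem \cite{Prill}, a complex algebraic cone which is a topological manifold is a linear subspace. By King's Theorem \cite{King}, the support of a closed, positive, locally rectifiable current of bidimension $(k,k)$ is an analytic set of pure dimension $k$.

\section{Algebraicity and Quasiconformal Geometry at infinity: a Chow-type theorem for foliations}\label{sec:chow}

\begin{theorem}\label{thm:chow}
Let $\F$ be an entire foliation of $\C^n$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\F$ is algebraic;
\item[(2)] $\F$ is bi-Lipschitz equivalent at infinity to an algebraic foliation;
\item[(3)] $\F$ is quasiconformally equivalent at infinity to an algebraic foliation.
\end{enumerate}
If in (3) the conjugacy is $K$-quasiconformal and the algebraic foliation has degree at most $d$, then $\deg\F\le C(n,K,d)$.
\end{theorem}

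The proof uses the following rigidity statement. We prove it in Subsection \ref{sec:limits}, using only Section \ref{sec:prelim}. When we say that Gauss mappings converge locally uniformly on an open set, it is understood that, for large $j$, each compact subset lies in the domain of the $j$-th foliation and misses its singular set.

\begin{customthm}{\ref*{thm:limit}}
Let $\psi$ be a quasiconformal homeomorphism of $\C^n$, and let $\Sigma\subsetneq\C^n$ be an algebraic set, possibly empty. Let $\psi_j$ be conjugacies from foliations $\G_j$ to foliations $\F_j$. Assume that
\begin{itemize}
\item[(i)] $\psi_j\to\psi$ and $\gamma_{\G_j}\to E$ locally uniformly on $\C^n\setminus\Sigma$, where $E$ is a fixed $k$-plane;
\item[(ii)] $\gamma_{\F_j}\to\gamma$ locally uniformly on $\C^n\setminus\psi(\Sigma)$.
\end{itemize}
Then $\gamma$ is constant.
\end{customthm}

Its first consequence is that conjugacies respect the regularity radius.

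\begin{lemma}\label{lem:radius}
Let $\psi\colon U\to V$ be a $K$-quasiconformal conjugacy from $\G$ to $\F$. If $y\in U$ and $0<t\le\rho_\G(y)/4$, then
$$
\rho_\F(\psi(y))\ge cD_\psi(y,t).
$$
\end{lemma}

\begin{proof}
After translations and dilations we have $y=\psi(y)=0$ and $t=D_\psi(0,1)=1$. By (Q1), there is $c_0>0$ such that $B_{2c_0}\subset\psi(B_1)$. The foliation $\F$ is nonsingular on this ball. It suffices to show that $|d\gamma_\F|\le C$ on $B_{c_0/2}$.

Suppose that no such bound holds along a sequence $(\psi_j,\G_j,\F_j)$. Lemma \ref{lem:elem}(a) gives $x_j\in B_{c_0}$, $s_j\to0$ and $R_j\to\infty$ such that
$$
|d\gamma_{\F_j}(x_j)|=1/s_j,\qquad |d\gamma_{\F_j}|\le2/s_j\ \mbox{ on } B(x_j,R_js_j).
$$
Put $\varphi_j=\psi_j^{-1}$ and $t_j=D_{\varphi_j}(x_j,s_j)$. Since $\varphi_j$ maps $B(x_j,c_0)$ into $B_1$, (Q1) gives $t_j\to0$.

Now dilate the target by $1/s_j$ around $x_j$, and the source by $1/t_j$ around $\varphi_j(x_j)$. By (Q2), applied to the inverses, a subsequence of the rescaled conjugacies converges to a quasiconformal homeomorphism of $\C^n$. The rescaled Gauss mappings of $\G_j$ have derivatives bounded by $t_j$ on balls which exhaust $\C^n$, so a further subsequence converges to a constant. Those of $\F_j$ subconverge to a holomorphic mapping $\gamma$ on $\C^n$ with $|d\gamma(0)|=1$. This contradicts Theorem \ref{thm:limit} with $\Sigma=\emptyset$.
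\end{proof}

Suppose that $U$ and $V$ are bounded. Taking $t=\rho_\G(y)/4$ and using (Q1), we get, for $0<\delta\le1/4$,
\begin{equation}\label{eq:uc}
|y'-y|\le\delta\rho_\G(y)\ \Longrightarrow\ |\psi(y')-\psi(y)|\le C\delta^a\rho_\F(\psi(y)).
\end{equation}
The same holds for $\psi^{-1}$, with $\F$ and $\G$ interchanged.

The second consequence concerns balls on which $\gamma_\G$ is almost constant in the mean. Such a ball may contain singular points.

\begin{lemma}\label{lem:flat}
For every $\varepsilon>0$ there is $\delta=\delta(n,K,d,\varepsilon)\in(0,1)$ with the following property. Let $\G$ be the restriction to a domain $U\supset B(y,t/\delta)$ of an algebraic foliation of degree at most $d$, and let $\psi$ be a $K$-quasiconformal conjugacy from $\G$ to $\F$. If the mean value of $|d\gamma_\G|$ on $B(y,t)$ is at most $\delta/t$, then for some $k$-plane $E'$ the mean value of $|\gamma_\F\circ\psi-E'|$ on $B(y,t)$ is at most $\varepsilon$.
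\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\psi_j,\G_j,\F_j)$ with $\delta=1/j$. We normalize them so that $y=\psi_j(0)=0$ and $t=D_{\psi_j}(0,1)=1$. Write $\gamma_{\G_j}=[P_j]$, where $P_j$ is a polynomial mapping of degree at most $d$ whose vector of coefficients has norm one. Along a subsequence, $P_j\to P\ne0$ and $\psi_j\to\psi$ as in (Q2).

Let $\Sigma=\{P=0\}$. Outside $\Sigma$, the mappings $[P_j]$ converge locally uniformly to $[P]$, together with their derivatives. By Fatou's Lemma, $d[P]=0$ on $B_1\setminus\Sigma$. Hence $[P]$ is constant.

For each $z\notin\Sigma$, the numbers $\rho_{\G_j}(z)$ are bounded away from zero for large $j$. By Lemma \ref{lem:radius}, so are the numbers $\rho_{\F_j}(\psi_j(z))$. Thus a subsequence of $\gamma_{\F_j}$ converges locally uniformly on $\C^n\setminus\psi(\Sigma)$. By Theorem \ref{thm:limit}, the limit is a constant $E'$. Therefore $\gamma_{\F_j}\circ\psi_j\to E'$ almost everywhere, and hence in $L^1(B_1)$. This is a contradiction.
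\end{proof}

We can now prove the main estimate, which is local.

\begin{theorem}\label{thm:local}
Let $\G$ be the restriction to a domain $U$ of an algebraic foliation of degree at most $d$. Let $\psi\colon U\to V$ be a $K$-quasiconformal conjugacy from $\G$ to a holomorphic foliation $\F$. If $B(x,R)\subset V$, then
$$
\mu_\F(B(x,cR))\le CR^{2n-2}.
$$
\end{theorem}

\begin{proof}
Let $\varphi=\psi^{-1}$ and $y=\varphi(x)$. By (Q1), there is a small $c_1=c_1(n,K)$ such that the number $t=2D_\varphi(x,4c_1R)$ satisfies $B(y,8t)\subset\varphi(B(x,R/4))$. Also $B(x,4c_1R)\subset\psi(B(y,t))$. We restrict $\psi$ to $B(y,8t)$ and apply translations and dilations on both sides. Thus we may assume that
$$
U=B_8,\qquad V\mbox{ is bounded},\qquad B_4\subset\psi(B_1),
$$
and we have to prove that $\mu_\F(B_1)\le C$.

Write $S=S_\G$, $\rho=\rho_\G$ and $g=\gamma_\F\circ\psi$. Note that $\rho\le8$. Let
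$$
m=1+M(|d\gamma_\G|),
$$
where $M$ is the centered Hardy--Littlewood maximal operator and $\gamma_\G$ is regarded as a rational mapping on $\C^n$. We have
\begin{equation}\label{eq:m}
m(y)\le\frac C{\rho(y)},\qquad\int_{B(y,r)}m^2\le Cr^{2n-2}\qquad(y\in U,\ 0<r\le8).
\end{equation}
Indeed, by \eqref{eq:alg} and the Cauchy--Schwarz inequality, the mean value of $|d\gamma_\G|$ on any ball of radius $r$ is at most $C/r$. On $B(y,r)$ with $r\le\rho(y)$ it is at most $1/\rho(y)$. This gives the first inequality. On $B(y,r)$ we have $m\le C/r+M(\mathbf 1_{B(y,2r)}|d\gamma_\G|)$. So the second inequality follows from \eqref{eq:alg} and the $L^2$-boundedness of $M$.

Fix $\varepsilon_0\in(0,1/10)$ such that the nearest point projection $\Pi$ onto $\PP^N$ is smooth on the $3\varepsilon_0$-neighborhood of $\PP^N$ in $\mathbb H$. Fix a smooth compactly supported $2$-form $\widetilde\omega$ on $\mathbb H$ which equals $\Pi^*\omega$ on the $2\varepsilon_0$-neighborhood. On that neighborhood $d\widetilde\omega=0$.

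\begin{claim}\label{cl:primitive}
There are a smooth mapping $g_0\colon B_1\setminus S\to\PP^N$ and a smooth real $1$-form $\alpha$ on $B_1\setminus S$ such that
$$
|g_0-g|\le2\varepsilon_0,\qquad d\alpha=g_0^*\omega,\qquad|dg_0|+|\alpha|\le C/\rho.
$$
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:primitive}]
For $y\in B_4$ and $0<t\le1$, put $\Gamma(y,t)=(g*\theta_t)(y)\in\mathbb H$. This mapping is smooth. Since $g$ is bounded, its derivative in $(y,t)$ is bounded by $C/t$. Hence the form $\Omega=\Gamma^*\widetilde\omega$ satisfies $|\Omega|\le Ct^{-2}$ and $|d\Omega|\le Ct^{-3}$.

By \eqref{eq:uc} and the definition of $\rho_\F$, there is a constant $\delta_0\in(0,1/8)$ such that
\begin{equation}\label{eq:near}
|\Gamma(y,t)-g(y)|\le\varepsilon_0\quad\mbox{if } t\le\delta_0\rho(y).
\end{equation}
By Lemma \ref{lem:flat}, there is a constant $\delta_1\in(0,1)$ such that $\Gamma(y,t)$ is within $\varepsilon_0$ of $\PP^N$ when $t\le\delta_1/m(y)$. Here we have $B(y,t/\delta_1)\subset U$ because $m\ge1$. Consequently,
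\begin{equation}\label{eq:closed}
d\Omega=0\mbox{ at }(y,t)\quad\mbox{if } t\le\delta_1/m(y).
\end{equation}

By smoothing the Lipschitz function $\delta_0\rho/2$, we find a smooth function $\tau$ on $B_4\setminus S$ with $c\rho\le\tau\le\delta_0\rho$ and $|d\tau|\le1$. Define $i_\tau(y)=(y,\tau(y))$, $i_1(y)=(y,1)$ and $g_0=\Pi\circ\Gamma\circ i_\tau$. By \eqref{eq:near},
$$
|g_0-g|\le2\varepsilon_0,\qquad|dg_0|\le C/\rho,\qquad g_0^*\omega=i_\tau^*\Omega.
$$
For a form $\eta$ on $B_4\times(0,1]$, let $(H\eta)_y=\int_{\tau(y)}^1(\iota_{\partial_t}\eta)_{(y,t)}\,dt$. The homotopy formula $i_1^*\Omega-i_\tau^*\Omega=dH\Omega+Hd\Omega$ gives, on $B_4\setminus S$,
$$
g_0^*\omega=\kappa-dH\Omega,\quad\mbox{where }\kappa=i_1^*\Omega-Hd\Omega.
$$
So $\kappa$ is smooth and closed on $B_4\setminus S$. Using \eqref{eq:closed}, we get
$$
|H\Omega|\le C\int_\tau^1\frac{dt}{t^2}\le\frac C\rho,\qquad
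|\kappa|\le C+C\int_{\delta_1/m}^1\frac{dt}{t^3}\le Cm^2.
$$
It remains to find a smooth primitive of $\kappa$ on $B_1\setminus S$ which is bounded by $C/\rho$.

By \eqref{eq:m}, $\|\kappa\|_{L^1(B_4)}\le C$. Moreover, $\kappa$ is closed as a current on $B_4$. To see this, cover $S\cap B_4$ by $O(r^{4-2n})$ balls of radius $r$. Take a cut-off function $\zeta_r$ which vanishes on these balls, equals $1$ outside the doubled balls and satisfies $|d\zeta_r|=O(1/r)$. By \eqref{eq:m}, $\int_{B_4}|\kappa||d\zeta_r|=O(r)$ as $r\to0$.

Let $\chi$ be a fixed cut-off function, equal to $1$ on $B_2$ and supported in $B_3$. Let $u$ be the Newtonian potential of $\chi\kappa$, so that $\chi\kappa=dd^*u+d^*du$. The form $du$ is the potential of $d\chi\wedge\kappa$, which vanishes on $B_2$. Hence $d^*du$ is smooth and bounded by $C$ on $B_1$. It is closed there, so it has a smooth primitive $\alpha_1$ on $B_1$ with $|\alpha_1|\le C$. The form $d^*u$ is smooth on $B_1\setminus S$, by elliptic regularity, and
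$$
|d^*u(y)|\le C\int_{B_3}\frac{m(y')^2}{|y-y'|^{2n-1}}\,dy'.
$$
On $B(y,\rho(y)/2)$ we have $m\le C/\rho(y)$, so this ball contributes at most $C/\rho(y)$ to the integral. By \eqref{eq:m}, the shell $r\le|y-y'|<2r$ contributes at most $C/r$. Summing over $r=2^i\rho(y)$ with $i\ge-1$, we get $|d^*u|\le C/\rho$. The form $\alpha=d^*u+\alpha_1-H\Omega$ has the required properties.
\end{proof}

The form $\alpha$ cannot be carried to $V$ with a useful pointwise bound. We replace it by a continuous section, which can. Put $\rho'=\min\{\rho_\F,1\}$.

\begin{claim}\label{cl:transfer}
There is a smooth $1$-form $\alpha'$ on $B_3\setminus S_\F$ with $d\alpha'=\gamma_\F^*\omega$ and $|\alpha'|\le C/\rho'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:transfer}]
On the pull-back by $g_0$ of the circle bundle $\mathbb S^{2N+1}\to\PP^N$, the connection $\lambda-\alpha$ is flat. The set $B_1\setminus S$ is simply connected, because $S$ has real codimension at least four. Hence there is a smooth mapping $\sigma\colon B_1\setminus S\to\mathbb S^{2N+1}$ with $[\sigma]=g_0$ and $\sigma^*\lambda=\alpha$. It satisfies
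$$
|d\sigma|\le C(|dg_0|+|\alpha|)\le C/\rho.
$$

Let $x\in B_3\setminus S_\F$ and $|x'-x|\le\delta\rho'(x)$, where $\delta\le1/4$. The points $\varphi(x)$ and $\varphi(x')$ lie in the convex set $B_1$. By \eqref{eq:uc} for $\varphi$, their distance is at most $C\delta^a\rho(\varphi(x))$. We fix the constant $\delta$ so small that integration of $d\sigma$ along the segment between them gives
$$
|\sigma(\varphi(x'))-\sigma(\varphi(x))|\le\varepsilon_0.
$$
Choose a smooth function $\tau'$ on $B_3\setminus S_\F$ with $c\rho'\le\tau'\le\delta\rho'$ and $|d\tau'|\le1$. Put $\sigma_1(x)=((\sigma\circ\varphi)*\theta_{\tau'(x)})(x)$. Then $\sigma_1$ is smooth, $|\sigma_1-\sigma\circ\varphi|\le\varepsilon_0$ and $|d\sigma_1|\le C/\rho'$.

Recall that $\gamma_\F(x)=g(\varphi(x))$ is an orthogonal projection of $\C^{N+1}$. It lies within $2\varepsilon_0$ of the projection $g_0(\varphi(x))$, which fixes the unit vector $\sigma(\varphi(x))$. Therefore $|\gamma_\F\sigma_1|\ge1-3\varepsilon_0>1/2$. The unit vector $\xi=\gamma_\F\sigma_1/|\gamma_\F\sigma_1|$ satisfies $[\xi]=\gamma_\F$ and $|d\xi|\le C/\rho'$. We take $\alpha'=\xi^*\lambda$.
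\end{proof}

Now let $1\le s<s+2h\le2$. Take a cut-off function $\chi\ge0$ which equals $1$ on $B_s$, is supported in $B_{s+h}$ and satisfies $|d\chi|\le2/h$. By Claim \ref{cl:transfer} and Stokes' formula,
$$
\mu_\F(B_s)\le C\int\chi\,d\alpha'\wedge\beta^{n-1}\le\frac Ch\int_{B_{s+h}}\frac{dx}{\rho'}.
$$
The singular set does not contribute to Stokes' formula. Indeed, $\alpha'\in L^{3/2}(B_{s+h})$ by Lemma \ref{lem:weak}(b), and the $r$-neighborhood of $S_\F$ in $B_2$ has volume $O(r^4)$. So the error made by cutting off at distance $r$ from $S_\F$ is $O(r^{-1}r^{4/3})$.

Applying Lemma \ref{lem:weak}(b) once more, we obtain
$$
\mu_\F(B_s)\le\frac C{h^2}+\frac Ch\,\mu_\F(B_{s+2h})^{1/2}\le\frac12\,\mu_\F(B_{s+2h})+\frac C{h^2}.
$$
Lemma \ref{lem:elem}(b) gives $\mu_\F(B_1)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chow}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate.

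\medskip

\noindent$(3)\Rightarrow(1)$. Let $\psi\colon U\to V$ be a $K$-quasiconformal conjugacy from the algebraic foliation to $\F$, with $V\supset\C^n\setminus B_{R_0}$. If $R\ge2R_0$ and $|x|\ge R$, then $B(x,R/2)\subset V$. The shell $B_{2R}\setminus B_R$ is covered by at most $C$ of the balls $B(x,cR/2)$ given by Theorem \ref{thm:local}. Hence
$$
\mu_\F(B_{2R}\setminus B_R)\le CR^{2n-2}.
$$
Since $n\ge2$, summation over dyadic shells gives $\limsup_{r\to\infty}\Theta_\F(0,r)\le C$. Theorem \ref{thm:rational} shows that $\F$ is algebraic and bounds its degree.
\end{proof}

Two reduced representations of a meromorphic mapping on $\C^n$ differ by an entire function without zeros. This gives the following form of the theorem.

\begin{corollary}
Let $Z$ be an entire vector field, or an entire integrable $1$-form, whose zero set has codimension at least two. Suppose that its foliation is quasiconformally equivalent at infinity to an algebraic foliation. Then $Z=e^hP$, where $h$ is an entire function and $P$ has polynomial coefficients.
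\end{corollary}

Theorem \ref{thm:local} and the monotonicity of $\Theta_\F$ also give a uniform local bound.

\begin{corollary}
A germ of holomorphic foliation which is $K$-quasiconformally conjugate to a germ of an algebraic foliation of degree at most $d$ has algebraic multiplicity at most $C(n,K,d)$.
\end{corollary}

\section{Some Bernstein-type results for foliations}

\subsection{Quasiconformal regularity: limits of conjugacies}\label{sec:limits}

\begin{theorem}\label{thm:limit}
Let $\psi$ be a quasiconformal homeomorphism of $\C^n$, and let $\Sigma\subsetneq\C^n$ be an algebraic set, possibly empty. Let $\psi_j$ be conjugacies from foliations $\G_j$ to foliations $\F_j$. Assume that
\begin{itemize}
\item[(i)] $\psi_j\to\psi$ and $\gamma_{\G_j}\to E$ locally uniformly on $\C^n\setminus\Sigma$, where $E$ is a fixed $k$-plane;
\item[(ii)] $\gamma_{\F_j}\to\gamma$ locally uniformly on $\C^n\setminus\psi(\Sigma)$.
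\end{itemize}
Then $\gamma$ is constant.
\end{theorem}

\begin{proof}
The plane field $\gamma$ is holomorphic and integrable, so it defines a nonsingular foliation of $\C^n\setminus\psi(\Sigma)$. We first check the following property.

\begin{itemize}
\item[$(*)$] For every $y\notin\Sigma$, the mapping $\psi$ sends a neighborhood of $y$ in $y+E$ into the plaque of $\gamma$ through $\psi(y)$.
\end{itemize}

Plaques are obtained by solving ordinary differential equations along rays. So, near $y$ and $\psi(y)$, the foliations $\G_j$ and $\F_j$ have foliated charts of uniform size, and their plaques converge to those of $E$ and $\gamma$. A leaf meets a chart in countably many plaques, so a connected subset of a leaf which lies in the chart lies in one plaque. Thus $\psi_j$ sends a plaque through $y$, of a small fixed size, into the plaque through $\psi_j(y)$. Letting $j\to\infty$ gives $(*)$.

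Call a translate $F$ of $E$ {\it good} if $F\not\subset\Sigma$ and $\psi|_F\in W^{1,2n}_{\rm loc}(F)$. By Fubini's Theorem, almost every translate is good. Fix a good translate, and put $f=\psi|_F$ and $X=f(F)$.

\begin{claim}\label{cl:analytic}
$X$ is a closed analytic set of pure dimension $k$. For a suitable orientation of $F$, we have $\int_X\phi=\int_Ff^*\phi$ for every test form $\phi$ of degree $2k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:analytic}]
By $(*)$, invariance of domain and the fact that $\psi$ is a homeomorphism, $X_0=f(F\setminus\Sigma)$ is a complex submanifold tangent to $\gamma$. Since $F\setminus\Sigma$ is connected, we can orient $F$ so that $f\colon F\setminus\Sigma\to X_0$ preserves orientation.

Since $2n>2k$, the mapping $f$ is differentiable almost everywhere, maps null sets to $\mathcal H^{2k}$-null sets and satisfies the area formula (see \cite{MM}). Hence $X_0$ has locally finite volume in $\C^n$, $\mathcal H^{2k}(X\setminus X_0)=0$, and $\int_{X_0}\phi=\int_Ff^*\phi$.

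The mollifications $f_t=f*\theta_t$, taken along $F$, converge to $f$ locally uniformly and in $W^{1,2k}_{\rm loc}$. As $f$ is proper, it follows that $\int_Ff^*d\eta=0$ for every test form $\eta$. So integration over $X_0$ is a closed, positive, locally rectifiable current of bidimension $(k,k)$. Its support is $X$, and King's Theorem applies.
\end{proof}

\begin{claim}\label{cl:volume}
$X$ is algebraic.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:volume}]
After translations, $F=E$ and $\psi(0)=0$. By the Stoll--Bishop Theorem, it suffices to prove that $\mathcal H^{2k}(X\cap B_R)\le CR^{2k}$, with $C$ depending only on $n$ and the dilatation of $\psi$. Dilating the target, we may assume that $R=1$. Write $D=D_\psi$. Dilating the source and using (Q1), we may also assume that
$$
B_4\subset\psi(B_1),\qquad D(y,t)\le Ct^a\quad\mbox{for } |y|\le2,\ 0<t\le1.
$$

Put $A(s)=\mathcal H^{2k}(X\cap B_s)$ and let $1\le s<s+4h\le2$. Take a cut-off function $0\le\chi\le1$ which equals $1$ on $B_s$, is supported in $B_{s+h}$ and satisfies $|d\chi|\le2/h$. Let $\phi=\chi\beta^k/k!$ and
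$$
I(t)=\int_{E\cap B_2}f_t^*\phi,\qquad 0<t\le t_0:=(c_2h)^{1/a}.
$$
We take the constant $c_2$ so small that $t_0\le1$ and $D(y,t_0)\le h$ for $|y|\le2$. We have
$$
|f_t(y)-f(y)|\le D(y,t),\qquad|df_t(y)|+|\partial_tf_t(y)|\le CD(y,t)/t.
$$
So the integrand of $I(t)$ is supported in the compact set
$$
Y=\{y\in E;\ |f(y)|\le s+2h\}\subset B_1.
$$
Also $|I(t_0)|\le Ct_0^{-2k}$, and $I(t)\to\int_X\phi\ge A(s)$ as $t\to0$. By the homotopy formula,
$$
|I'(t)|\le\frac Ch\int_Y\Big(\frac{D(y,t)}t\Big)^{2k+1}dy
\le\frac{Ct^{a-1}}h\int_Y\Big(\frac{D(y,t)}t\Big)^{2k}dy.
$$

Let $J$ be the $2k$-dimensional Jacobian of $f$. By (Q1), the set $f(E\cap B(y,t))$ contains $X\cap B(f(y),cD(y,t))$. Lelong's inequality and the area formula give
$$
D(y,t)^{2k}\le C\int_{E\cap B(y,t)}J.
$$
For $y\in Y$ we have $|f|\le s+3h$ on $E\cap B(y,t)$. By Fubini's Theorem, $\int_Y(D(y,t)/t)^{2k}dy\le CA(s+4h)$. Integrating $I'$ over $(0,t_0)$, we get
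$$
A(s)\le Ct_0^{-2k}+Cc_2A(s+4h),
$$
where $C$ does not depend on $c_2$. We decrease $c_2$ so that $Cc_2\le1/2$. Then Lemma \ref{lem:elem}(b), with $p=2k/a$, gives $A(1)\le C$.
\end{proof}

The last step combines a rescaling limit, Prill's Theorem and a count of sheets. This scheme comes from the Lipschitz regularity theorems of \cite{BFLS,SampaioCones,FS,Sampaio}. Here the sheets are counted by a topological degree.

\begin{claim}\label{cl:linear}
$X$ is an affine subspace, whose direction does not depend on the good translate $F$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:linear}]
Assume again that $F=E$ and $\psi(0)=0$. Put $R_i=D_\psi(0,i)$ and $\Psi_i(y)=\psi(iy)/R_i$, for $i=1,2,\dots$ By (Q2), a subsequence converges to a homeomorphism $\Psi$ of $\C^n$, and the inverses converge as well. Since $\Psi_i(E)=X/R_i$, we have $C_\infty(X)=\Psi(E)$. This cone is a topological manifold, so it is a linear subspace $E'$ by Prill's Theorem.

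Let $\pi\colon\C^n\to E'$ be the orthogonal projection. As $C_\infty(X)=E'$, there is $b>0$ such that $|x|\le2|\pi(x)|+b$ on $X$. Hence $\pi|_X$ is proper, and it is a branched covering with some number $q\ge1$ of sheets. By our choice of orientation, each of the proper mappings $\pi\circ\Psi_i\colon E\to E'$ has topological degree $q$.

By (Q1), $|\Psi_i(y)|\ge c$ for $|y|\ge1$. So, for large $i$, the mapping $\pi\circ\Psi_i$ has no zero in $E\setminus B_1$, and $q=\deg(\pi\circ\Psi_i,E\cap B_1,0)$. These mappings converge uniformly on $E\cap\overline{B_1}$ to the homeomorphism $\Psi|_E\colon E\to E'$, which fixes the origin. Therefore $q=1$. Thus $X$ is the graph of a holomorphic mapping on $E'$ with at most linear growth. By Liouville's Theorem, $X$ is an affine subspace, and its direction is $E'$.

If $y+E$ is another good translate, then $\psi(y+E)/R_i=\Psi_i(y/i+E)$. So the tangent cone at infinity of $\psi(y+E)$ is $\Psi(E)=E'$ as well.
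\end{proof}

By $(*)$ and Claim \ref{cl:linear}, we have $\gamma=E'$ on $\psi(F\setminus\Sigma)$ for every good translate $F$. The union of these sets is dense. Hence $\gamma$ is constant.
\end{proof}

\subsection{Quasiconformal regularity: entire foliations}

\begin{theorem}\label{thm:bernstein}
An entire foliation of $\C^n$ which is quasiconformally equivalent at infinity to a constant foliation is constant.
\end{theorem}

\begin{proof}
Let $\psi$ be a quasiconformal conjugacy, defined near infinity, from a constant foliation to the entire foliation $\F$. Let $\iota(y)=y/|y|^2$. By (Q3), $\iota\circ\psi\circ\iota$ is quasiconformal in a neighborhood of the origin, which it fixes. We apply (Q2) to its dilations around the origin and conjugate back by $\iota$. This gives $t_j\to\infty$ and $R_j\to\infty$ such that the mappings $\psi_j(y)=\psi(t_jy)/R_j$ converge, locally uniformly on $\C^n\setminus\{0\}$, to a quasiconformal homeomorphism of $\C^n$ which fixes the origin.

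Each $\psi_j$ conjugates a restriction of the constant foliation to a foliation with Gauss mapping $x\mapsto\gamma_\F(R_jx)$. By Lemma \ref{lem:radius}, a subsequence of these Gauss mappings converges locally uniformly on $\C^n\setminus\{0\}$. By Theorem \ref{thm:limit} with $\Sigma=\{0\}$, the limit is a constant $E'$.

Choose an affine chart of $\PP^N$ centered at $E'$. The coordinates of $\gamma_\F$ in this chart are meromorphic functions on $\C^n$. For large $j$ they are holomorphic near $\partial B_{R_j}$, and their maxima on this sphere tend to zero. By Hartogs' Theorem they are holomorphic on $B_{R_j}$. By the maximum principle they vanish identically. Hence $\gamma_\F=E'$.
\end{proof}

\begin{remark}
In Theorem \ref{thm:bernstein}, quasiconformality cannot be replaced by polynomial bounds on the conjugacy, its inverse and their derivatives. The automorphism $(z_1,z_2)\mapsto(z_1,z_2+z_1^2)$ maps the horizontal lines to parabolas.
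\end{remark}

Theorem \ref{thm:chow} bounds the degree, but it does not show that the degree is preserved. Theorem \ref{thm:bernstein} does so for degree zero. In view of the local theorem of Rosas \cite{RosasLip}, we expect the following statement in the plane.

\begin{conjecture}
Two algebraic foliations of $\C^2$ which are quasiconformally equivalent at infinity have the same degree.
\end{conjecture}

\end{document}
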